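\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{amsfonts}
\newcommand{\de}{\partial}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\X}{\mathcal{X}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Oh}{\mathcal{O}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Regularity of the volume function in K\"ahler families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a family of compact K\"ahler manifolds the volume function is a function invariant under parallel transport, plus jumps which exceed a given size only over a proper analytic subset of the base. As a consequence, the volume of a flat transcendental class is Zariski upper semicontinuous, and pseudoeffectivity is a Zariski closed condition.
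\end{abstract}

\maketitle

\section{Introduction}
\subsection{The volume function}
Let $X^n$ be a compact K\"ahler manifold. Following Boucksom \cite{Bo}, the volume of a pseudoeffective class $\alpha\in H^{1,1}(X,\mathbb{R})$ is
\begin{equation}\label{def}
\vol(\alpha):=\sup_T\int_X T_{\rm ac}^n,
\end{equation}
where $T$ runs over the closed positive currents in $\alpha$ and $T_{\rm ac}$ is the absolutely continuous part. All other classes have volume zero. The function $\vol$ is continuous, it is positive exactly on big classes, it equals $\int_X\alpha^n$ on nef classes, and it extends the volume of divisors.

Its regularity on a fixed manifold has been studied in depth. On projective manifolds it is $C^1$ in the big cone by \cite{BFJ,LM,WN}. Cao-Tosatti \cite[Theorems 1.1 and 1.2]{CT} proved that it is $C^{1,1}_{\rm loc}$ in the big cone and locally Lipschitz on $H^{1,1}(X,\mathbb{R})$, and both statements are optimal. For nonprojective $X$ they assumed the transcendental Morse inequality conjectured in \cite{BDPP}, which Tosatti \cite{To} has since proved.

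\subsection{Dependence on the complex structure}
Here we ask how regular $\vol$ is when $X$ moves as well. By a {\em smooth K\"ahler family} we mean a proper holomorphic submersion $\pi:\X\to S$ over a connected manifold, whose fibers $X_s$ are connected and K\"ahler. The total space need not be K\"ahler. The spaces $H^{1,1}(X_s,\mathbb{R})$ form a smooth vector bundle $\mathcal{H}\to S$, and the volume is a function
\begin{equation}
\vol:\mathcal{H}\to\mathbb{R}_{\geq 0}.
\end{equation}
The $(1,1)$-part of the Gauss-Manin connection is a connection on $\mathcal{H}$, in general not flat. We write $P_\gamma$ for its parallel transport along a path $\gamma$.

Two general results are known in this setting, and we will use both. Boucksom \cite[Proposition 4.13]{Bo} showed that $\vol$ is upper semicontinuous on $\mathcal{H}$ in the Euclidean topology. Demailly-P\u{a}un \cite[Theorem 0.9]{DP} showed that parallel transport preserves the K\"ahler cones over the complement of a countable union of proper analytic subsets of $S$. Continuity of $\vol$ cannot be expected: it fails over a dense subset of the base already for $K3$ surfaces, see Remark \ref{k3}. Our first result describes the continuous part of $\vol$ and controls its jumps. Fix a smooth norm on $\mathcal{H}$.

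\begin{theorem}\label{t1}
Let $\pi:\X\to S$ be a smooth K\"ahler family with $n$-dimensional fibers. There is a unique continuous function $V:\mathcal{H}\to\mathbb{R}_{\geq 0}$ such that:
\begin{itemize}
\item[(a)] $V\leq\vol$ on $\mathcal{H}$. Every point of $S$ has a neighborhood $B$ such that, for each $\ve>0$, there is a proper analytic subset $Z_\ve\subset B$ with
\begin{equation}\label{main}
\vol(\alpha)\leq V(\alpha)+\ve\|\alpha\|^n
\end{equation}
for all $s\in B\setminus Z_\ve$ and all $\alpha\in H^{1,1}(X_s,\mathbb{R})$.
\item[(b)] $V$ is invariant under parallel transport along every path in $S$.
\item[(c)] $V$ is locally Lipschitz on the total space $\mathcal{H}$, and it is $C^{1,1}_{\rm loc}$ on $\{V>0\}$.
\end{itemize}
\end{theorem}

Thus $\vol=V$ on very general fibers, and parallel transport identifies their volume functions and their pseudoeffective cones. This is the counterpart for big classes of the theorem of Demailly-P\u{a}un. The main point is (a): the fibers on which the volume function jumps by a definite amount lie locally in a single proper analytic subset, rather than in a countable union of them.

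For a class which stays of type $(1,1)$ we obtain a statement parallel to Siu's theorem on Lelong numbers \cite{Si}. It remains valid when the family is allowed to degenerate. Let $\pi:\X\to S$ be a proper surjective holomorphic map with connected fibers between connected complex manifolds, and let $S^\circ\subset S$ be its set of regular values. We consider two cases:
\begin{itemize}
\item[(A)] $\pi$ is a smooth K\"ahler family, so that $S^\circ=S$;
\item[(B)] $\X$ is K\"ahler.
\end{itemize}

\begin{theorem}\label{t2}
In case {\rm (A)}, let $(\alpha_s)$ be a flat section of $R^2\pi_*\mathbb{R}$ of type $(1,1)$ on every fiber. In case {\rm (B)}, let $\alpha_s$ be the class on $X_s$ of a closed real $(1,1)$-form on $\X$. Then each of the sets
\begin{equation}\label{sets}
\{s\in S^\circ\ |\ \vol(\alpha_s)\geq c\}\quad(c>0),\qquad \{s\in S^\circ\ |\ \alpha_s\text{ is pseudoeffective}\}
\end{equation}
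is the intersection of $S^\circ$ with an analytic subset of $S$.
\end{theorem}

When $S$ is projective these sets are therefore algebraic. When $S$ is compact, the numbers $\vol(\alpha_s)$, $s\in S^\circ$, contain no infinite strictly increasing sequence, because decreasing chains of analytic subsets stabilize.

The closest earlier result is due to Jiao \cite{Ji}. For divisors in algebraic families, he proved that the volume on the generic fiber is the infimum of the volumes over any Zariski dense subset of the base, and deduced Zariski upper semicontinuity for flat families with reduced and irreducible fibers. Theorem \ref{t2} extends this, on the smooth fibers, to transcendental classes and nonalgebraic manifolds. Theorem \ref{t1} also covers the classes which do not stay of type $(1,1)$, and in many families no nonzero class does. For adjoint classes in K\"ahler families, see Hacon-Li-Rao \cite{HLR}.

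\begin{rmk}\label{k3}
One cannot take $\ve=0$ in \eqref{main}. In the Kuranishi family of a $K3$ surface the very general fiber has no curves, so $V(\alpha)=\alpha^2$ on the positive cone. A dense set of fibers contains a smooth rational curve $C$. On such a fiber, if $\kappa$ is a K\"ahler class, then $\beta=\kappa+\frac{1}{2}(\kappa\cdot C)C$ is nef, big and orthogonal to $C$. For small $a>0$ the Zariski decomposition gives
$$\vol(\beta+aC)=\beta^2=V(\beta+aC)+2a^2.$$
The regularity in (c) is optimal already for constant families \cite{CT}. Finally, ``pseudoeffective'' cannot be replaced by ``big'' in \eqref{sets}, since a divisor can be big on infinitely many fibers without being big on the generic one, see the introduction of \cite{Ji}.
\end{rmk}

\begin{rmk}
Theorem \ref{t1} reduces the regularity of $V$ to that of the volume function of one fiber. It does not address the conjectures on higher regularity for a fixed manifold which are discussed in \cite{CT}. We also make no claim about volumes on singular or non-K\"ahler fibers, and the proof gives no effective bound for the degree of $Z_\ve$.
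\end{rmk}

The idea is to show that Fujita approximations of a given accuracy, for all bounded classes on all nearby fibers, can be chosen in a family which is proper over the base. Outside the images of the components which do not dominate, these approximations then deform. We obtain them from multiplier ideals, as in Demailly-Ein-Lazarsfeld \cite{DEL}. There is no ample line bundle with which to bound these ideals, so we encode their integral closures by analytic cycles in a projective bundle of differential operators, and bound the volume of these cycles. For general boundedness criteria for sheaves on K\"ahler manifolds, which we do not use, see Toma \cite{Tom}.

Section \ref{s2} contains the uniform analytic estimates. The proper family is constructed in section \ref{s3}, and section \ref{s4} deduces Theorems \ref{t1} and \ref{t2} from it.

\section{Uniform regularization}\label{s2}
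We treat cases (A) and (B) together. Let $n$ be the dimension of the smooth fibers, and put $dd^c=\frac{\sqrt{-1}}{2\pi}\de\ov{\de}$. Fix a Hermitian metric $\omega$ on $\X$ whose restriction $\omega_s$ to each smooth fiber is K\"ahler. In case (A) this exists by Kodaira-Spencer \cite{KS} and a partition of unity on $S$. In case (B) we take $\omega$ K\"ahler. A smooth closed real $(1,1)$-form on $X_s$ is called {\em admissible} if we are in case (A), or if we are in case (B) and it is the restriction of such a form on $\X$.

Fix concentric balls $B\Subset B'$, relatively compact in a coordinate chart of $S$. Choose finitely many coordinate balls $U_i=\{|z_i|<3\}$ in $\X$, each relatively compact in a larger chart lying over the chart of $S$, such that the sets $\{|z_i|<1\}$ cover $\pi^{-1}(\ov{B'})$. In case (A) we require $\pi$ to be affine in these coordinates. Put $U_i'=\{|z_i|<2\}$. Fix $r>0$ so that for $x\in U_i'\cap U_j'$ the ball $U_j(x)=\{|z_j-z_j(x)|<r\}$ lies in $U_i\cap U_j$.

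For $s\in B'\cap S^\circ$, dividing the coordinate volume form of $U_i$ by that of $S$ gives a nowhere vanishing holomorphic $n$-form $\sigma_i$ on $X_s\cap U_i$. Let $d\lambda_i$ be the associated measure. The ratios $d\lambda_i/d\lambda_j$ are squared moduli of Jacobians of coordinate changes on $\X$, so they are bounded independently of $s$. Using these measures keeps the following estimate uniform even near singular fibers.

\begin{lemma}\label{ext}
For each $m\geq 0$ there is $C_m$ with the following property. Let $s\in B'\cap S^\circ$, let $w$ be psh on $X_s\cap U_j$, let $x\in X_s\cap U'_j$, and let $g$ be holomorphic on $X_s\cap U_j(x)$ with $|g|^2e^{-w}$ integrable. Then there is a holomorphic function $F$ on $X_s\cap U_j$ with the same $m$-jet as $g$ at $x$, and with
$$\int_{X_s\cap U_j}|F|^2e^{-w}d\lambda_j\leq C_m\int_{X_s\cap U_j(x)}|g|^2e^{-w}d\lambda_j.$$
\end{lemma}
\begin{proof}
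Let $\chi$ be a cutoff function supported in $U_j(x)$, equal to $1$ on the ball of half the radius, with $|d\chi|\leq 4/r$. The manifold $X_s\cap U_j$ is Stein. We give it the K\"ahler metric $dd^c|z_j|^2$ and the weight
$$w'=w+(n+m)\log|z_j-z_j(x)|^2+|z_j|^2.$$
H\"ormander's estimate for $(n,1)$-forms \cite[Chapter 5]{De2}, applied to $g\,\ov{\de}\chi\wedge\sigma_j$, gives a function $u$ with $\ov{\de}u=g\,\ov{\de}\chi$ and
$$\int|u|^2e^{-w'}d\lambda_j\leq C\int|\ov{\de}\chi|^2|g|^2e^{-w'}d\lambda_j,$$
where $C$ is an absolute constant. Near $x$ the function $u$ is holomorphic, and the weight forces it to vanish to order $m+1$. We have $|z_j-z_j(x)|\leq 6$ everywhere, and $|z_j-z_j(x)|\geq r/2$ on the support of $\ov{\de}\chi$. So $F=\chi g-u$ is as required.
\end{proof}

We will use two standard observations. The first is a gluing procedure. Suppose that $\psi_i$ are quasi-psh functions on $X_s\cap U_i'$, or on the preimages of these sets in a bundle over $X_s$. Suppose that $dd^c\psi_i\geq-\eta$ for a fixed smooth form $\eta$, and that $\psi_i\leq\psi_j+C$ on all overlaps. Put $\tau_i=(4-|z_i|^2)/3$. Then
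\begin{equation}\label{glue}
\psi:=\max_i\big(\psi_i+(C+1)\tau_i\big)\quad\text{satisfies}\quad dd^c\psi\geq-\eta-C'(C+1)\omega,
\end{equation}
where $C'$ depends only on the cover, and $\psi=\psi_i+O(1)$ over $U_i'$. Indeed, near a point of $\de U_i'$ the $i$-th term is dominated by the $j$-th one, for any $j$ with $|z_j|<1$ at that point.

For the second, let $\mathfrak{b}\neq 0$ be a coherent ideal on a compact K\"ahler manifold $M$. A {\em principalization} of $\mathfrak{b}$ is a modification $\mu:Y\to M$ from a compact K\"ahler manifold with $\mathfrak{b}\cdot\Oh_Y=\Oh_Y(-E)$ for a divisor $E$. Suppose that $\eta$ is closed, and that $\psi$ is $\eta$-psh and locally equal to $\log\sum_l|g_l|^2+O(1)$, where the $g_l$ generate $\mathfrak{b}$ and the series converges locally uniformly. Then for every principalization,
\begin{equation}\label{nef}
\mu^*[\eta]-[E]\quad\text{is nef.}
\end{equation}
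To see this, let $e$ be a local equation of $E$. The sum $\sum_l|(g_l\circ\mu)/e|^2$ is locally bounded above by the maximum principle, and away from zero because the $g_l$ generate $\mathfrak{b}$. Hence $\mu^*(\eta+dd^c\psi)-[E]$ is a closed positive current with bounded potentials, and its class is nef by \cite{De1}.

The next statement is Demailly's regularization \cite{De1}, with a loss of positivity that does not depend on the fiber. As usual, $\J(k\vp)$ is the ideal of germs $f$ with $|f|^2e^{-k\vp}$ locally integrable.

\begin{proposition}\label{fuj}
There is $C_0\geq 1$ with the following property. Let $s\in B'\cap S^\circ$, let $\theta$ be an admissible form on $X_s$, let $\vp$ be $\theta$-psh, and let $k\geq 1$ and $\ve\geq C_0/k$. Then for every principalization $\mu:Y\to X_s$ of $\J(k\vp)$, the class
$$\beta=\mu^*[\theta+\ve\omega_s]-\frac{1}{k}[E]$$
is nef. If $\vp$ has minimal singularities, then $\int_Y\beta^n\geq\vol([\theta])$.
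\end{proposition}
\begin{proof}
We can write $\theta=dd^c\rho_i$ on $X_s\cap U_i$ in such a way that, for $x\in X_s\cap U_i'\cap U_j'$, we have $\rho_i-\rho_j=2\,\mathrm{Re}\,h$ on $X_s\cap U_j(x)$ with $h$ holomorphic. In case (A) this is because these sets are balls. In case (B) we restrict potentials from $\X$.

Let $(f_{i,l})_l$ be an orthonormal basis of the space of holomorphic functions on $X_s\cap U_i$ which are square integrable for $e^{-k(\vp+\rho_i)}d\lambda_i$. These functions generate $\J(k\vp)$ by Nadel's theorem \cite[Chapter 5]{De2}. Put
$$\psi_i=\log\sum_l|f_{i,l}|^2-k\rho_i=\sup_{\|f\|\leq 1}\log\big(|f|^2e^{-k\rho_i}\big),$$
so that $dd^c\psi_i\geq-k\theta$. Given $f$ with $\|f\|\leq 1$ and $x\in X_s\cap U'_i\cap U'_j$, the function $g=fe^{-kh}$ satisfies $|g|^2e^{-k\rho_j}=|f|^2e^{-k\rho_i}$. Lemma \ref{ext} with $m=0$ and $w=k(\vp+\rho_j)$ then gives $\psi_i(x)\leq\psi_j(x)+C$, with $C$ independent of $s,\theta,\vp$ and $k$. By \eqref{glue} and \eqref{nef}, the class $\mu^*[k\theta+C_0\omega_s]-[E]$ is nef for a uniform $C_0$. This proves the first claim.

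By the Ohsawa-Takegoshi theorem, $k\vp\leq\log\sum_l|f_{i,l}|^2+O(1)$ locally \cite[\S 3]{De1}. If $\vp$ has minimal singularities, it follows that $\mu^*T\geq\frac{1}{k}[E]$ for every closed positive current $T\in[\theta]$. So $\mu^*(T+\ve\omega_s)-\frac{1}{k}[E]$ is a positive current in $\beta$, and \eqref{def} gives $\int_Y\beta^n=\vol(\beta)\geq\int_{X_s}T_{\rm ac}^n$.
\end{proof}

We also need the K\"ahler version of a degree bound of Ein-Lazarsfeld \cite{EL}, whose proof we follow. For an irreducible analytic set $W$ we write $|W|_\Omega=\int_W\Omega^{\dim W}$.

\begin{lemma}\label{deg}
Let $(M^N,\Omega)$ be a compact K\"ahler manifold, and let $\mathfrak{b}\neq 0$ be a coherent ideal with a principalization on which $\mu^*[\Omega]-[E]$ is nef. Let $\nu:M'\to M$ be the normalized blowup of $\mathfrak{b}$, with exceptional divisor $F=\sum_jr_jF_j$, and put $W_j=\nu(F_j)$. Then
$$\sum_jr_j|W_j|_\Omega\leq\int_M\Omega^N.$$
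Every irreducible component of the zero set of $\mathfrak{b}$ is one of the $W_j$.
\end{lemma}
\begin{proof}
Put $a=\nu^*[\Omega]$, $b=a-[F]$ and $d_j=\dim W_j$. The map $\mu$ factors through $\nu$, and $a,b$ become nef on $Y$. Hence $b^N$ and all the numbers $F_j\cdot a^p\cdot b^{N-1-p}$ are nonnegative, and
$$a^N\geq a^N-b^N=\sum_{p=0}^{N-1}F\cdot a^p\cdot b^{N-1-p}\geq\sum_jr_j\,F_j\cdot a^{d_j}\cdot b^{N-1-d_j}.$$
The last intersection number equals $|W_j|_\Omega$ times the degree of the $\nu$-ample line bundle $\Oh(-F)$ on a general fiber of $F_j\to W_j$, and this degree is a positive integer. The final claim holds because the zero set of $\mathfrak{b}$ is $\nu(F)$.
\end{proof}

\section{Boundedness of multiplier ideals}\label{s3}
In this section we fix $k\geq 1$ and $R\geq 1$. For $s\in B\cap S^\circ$, let $\mathcal{M}_s$ be the set of all ideals $\J(k\vp)\subset\Oh_{X_s}$, where $\vp$ is $\theta$-psh for some admissible form $\theta\leq R\omega_s$. Our goal is to principalize all these ideals in one family.

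We describe an ideal by the differential operators which annihilate it. This device goes back to Macaulay, see also Eisenbud-Hochster \cite{EH}. For $m\geq 0$, let $\mathcal{D}\to\X$ be the holomorphic vector bundle with fibers $\mathcal{D}_x=(\Oh_{\X,x}/\mathfrak{m}_x^{m+1})^*$, and let $\mathcal{P}$ be its bundle of lines, restricted to $\pi^{-1}(B')$. Fix a Hermitian metric on $\mathcal{D}$. For $\Lambda$ large, the form
$$\Omega=\Lambda\omega+c_1(\Oh_{\mathcal{P}}(1))$$
is a Hermitian metric on a neighborhood of the closure of $\mathcal{P}$. It is closed on the part $\mathcal{P}_s$ lying over any smooth fiber $X_s$, and it is closed on $\mathcal{P}$ in case (B).

For $s\in S^\circ$, let $D_s\subset\mathcal{D}|_{X_s}$ be the subbundle of functionals which factor through $\Oh_{X_s,x}$. To an ideal $\J\subset\Oh_{X_s}$ we attach the set
$$A(\J)=\{(x,[Q])\in\mathbb{P}(D_s)\ |\ Q(\J_x)=0\}\subset\mathcal{P}_s.$$
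Conversely, for a compact analytic set $A\subset\mathcal{P}$, let $I(A)\subset\Oh_\X$ be the ideal of local functions $f$ such that $Q(gf)=0$ for all $(x,[Q])\in A$ with $x$ in the domain of $f$, and all $g\in\Oh_{\X,x}$. We write $\ov{\J}$ for the integral closure of $\J$.

\begin{proposition}\label{code}
There are $m$ and $C$ such that for all $s\in B\cap S^\circ$ and $\J\in\mathcal{M}_s$, the set $A=A(\J)$ is analytic and satisfies:
\begin{itemize}
\item[(a)] $\J\subset I(A)\cdot\Oh_{X_s}\subset\ov{\J}$,
\item[(b)] $\sum_W|W|_\Omega\leq C$, where $W$ runs over the irreducible components of $A$.
\end{itemize}
\end{proposition}
\begin{proof}
Write $\J=\J(k\vp)$. By Proposition \ref{fuj}, Lemma \ref{deg} applies to $\J$ and the K\"ahler form $(kR+C_0)\omega_s$. The numbers $\int_{X_s}\omega_s^n$ are bounded, by continuity in case (A) and because they are constant in case (B). Lelong's inequality bounds $|W|_\omega$ away from zero for all compact irreducible analytic sets $W\subset\pi^{-1}(\ov{B})$. So the multiplicities $r_j$ on the normalized blowup $\nu$ of $\J$ are bounded independently of $s$ and $\J$. We take $m$ to be such a bound.

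By linear duality, a local function $f$ belongs to $I(A)$ if and only if its restriction to $X_s$ satisfies
\begin{equation}\label{jet}
f\in\J_x+\mathfrak{m}_x^{m+1}
\end{equation}
at all points $x\in X_s$ of its domain. This gives the first inclusion in (a). For the second, take a small disc transverse to $F_j$ at a general point $y$ over the domain of $f$, and put $x=\nu(y)$. Along this disc $\J$ vanishes to order $r_j$, and $\mathfrak{m}_x^{m+1}$ vanishes to order at least $m+1>r_j$. By \eqref{jet}, $f\circ\nu$ vanishes to order at least $r_j$ along $F_j$. Since this holds for all $j$, we get $f\in\ov{\J}$.

To prove (b), let $M=\mathbb{P}(D_s)$. Each local section $f$ of $\J$ defines a section $Q\mapsto Q(f)$ of $\Oh_M(1)$. Let $\mathfrak{b}\subset\Oh_M$ be the ideal which these sections generate. Its zero set is $A$. For $Q\in(D_s)_x$, Taylor's formula gives
$$Q(gf)=\sum_{|a|\leq m}\frac{\de^ag(x)}{a!}\,Q\big((z_i-z_i(x))^af\big).$$
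Hence $\mathfrak{b}$ is locally generated by the sections $Q(z_i^af)$, with $|a|\leq m$ and $f$ in a finite set of generators of $\J$. In particular it is coherent.

Choose $C_1$ with $C_1dd^c|z_i|^2\geq R\omega$ on every $U_i$, so that $w_i=k(\vp+C_1|z_i|^2)$ is psh on $X_s\cap U_i$. Let $H_i$ be the space of holomorphic functions on $X_s\cap U_i$ which are square integrable for $e^{-w_i}d\lambda_i$, with orthonormal basis $(f_{i,l})_l$. This space generates $\J$ and is stable under multiplication by the coordinates. Since ideals are closed under locally uniform limits, the sections $Q(f_{i,l})$ generate $\mathfrak{b}$ over $U_i$. Put
$$\psi_i(x,[Q])=\log\sum_l\frac{|Q(f_{i,l})|^2}{|Q|^2}=\sup_{f\in H_i,\ \|f\|\leq 1}\log\frac{|Q(f)|^2}{|Q|^2}.$$
Then $dd^c\psi_i\geq-c_1(\Oh_M(1))\geq-\Omega$. The differences $w_i-w_j$ are bounded in terms of $k$ and $R$, and $Q(f)$ depends only on the $m$-jet of $f$ at $x$. Lemma \ref{ext} therefore gives $\psi_i\leq\psi_j+C$ over $U_i'\cap U_j'$, with $C$ independent of $s$ and $\vp$.

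By \eqref{glue} and \eqref{nef}, Lemma \ref{deg} applies to $\mathfrak{b}$ and $K\Omega|_M$, for a uniform constant $K\geq 1$. The volume $|M|_\Omega$ is bounded independently of $s$, for the same reason as $\int_{X_s}\omega_s^n$. This proves (b).
\end{proof}

The next lemma recovers the ideals $I(A)$ in families. We use two standard facts about a proper map from a complex space to a manifold. A given coherent sheaf is flat over the complement of a nowhere dense analytic subset of the target \cite{Fr}. If the source is reduced, then so are the fibers over the complement of such a subset \cite[\S 1]{Fu}.

\begin{lemma}\label{base}
Let $T$ be a complex manifold, and let $\mathcal{A}\subset T\times\mathcal{P}$ be an analytic subset which is proper over $T$, with fibers $A_t$. Then there are a coherent ideal $\mathcal{I}\subset\Oh_{T\times\X}$ and a nowhere dense analytic subset $T'\subset T$ such that $\mathcal{I}\cdot\Oh_{\{t\}\times\X}=I(A_t)$ for all $t\notin T'$.
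\end{lemma}
\begin{proof}
Besides its vector bundle structure, $\mathcal{D}$ has a second $\Oh_\X$-module structure, given by $(Q\cdot f)(g)=Q(gf)$. Together they make $\mathcal{D}$ a coherent sheaf on $\X\times\X$, supported on the diagonal. Give $\mathcal{A}$ its reduced structure, and let $\mathcal{G}$ be the pullback of this sheaf to $\mathcal{A}\times\X$, twisted by $\Oh_{\mathcal{P}}(1)$. It has a tautological section $\tau$. Let $q:\mathcal{A}\times\X\to T\times\X$ be the projection, which is proper, and define coherent sheaves $\mathcal{I}$ and $\mathcal{K}$ by the exact sequence
\begin{equation}\label{seq}
0\to\mathcal{I}\to\Oh_{T\times\X}\xrightarrow{\ f\mapsto\tau\cdot f\ }q_*\mathcal{G}\to\mathcal{K}\to 0.
\end{equation}
The sheaves $\mathcal{G}$, $R^iq_*\mathcal{G}$ and $\mathcal{K}$ have supports proper over $T$. Choose $T'$ so that over its complement they are all flat, and the fibers of $\mathcal{A}$ are reduced.

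Let $t\notin T'$, and let $u$ be the first of a system of coordinates centered at $t$. Multiplication by $u$ is injective on $\mathcal{G}$ and on every $R^iq_*\mathcal{G}$, so $R^iq_*(\mathcal{G}/u\mathcal{G})=R^iq_*\mathcal{G}/uR^iq_*\mathcal{G}$. Repeating this with the other coordinates shows that $q_*\mathcal{G}$ restricts on $\{t\}\times\X$ to $q_*(\mathcal{G}|_{A_t\times\X})$. Since $\mathcal{K}$ is flat, \eqref{seq} then shows that $\mathcal{I}\cdot\Oh_{\{t\}\times\X}$ consists of those $f$ with $\tau\cdot f=0$ in $\mathcal{G}|_{A_t\times\X}$. This sheaf is locally free as a module over the reduced space $A_t$. So the condition can be tested at the points of $A_t$, where it is the definition of $I(A_t)$.
\end{proof}

\begin{proposition}\label{model}
There exist:
\begin{itemize}
\item a complex manifold $\ov{T}$, possibly disconnected, a proper holomorphic map $p:\ov{T}\to B$, and a simple normal crossing divisor in $\ov{T}$ with complement $T\subset p^{-1}(S^\circ)$;
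\item a smooth K\"ahler family $\mathcal{Y}$ over each component of $T$, with a holomorphic map $\mu:\mathcal{Y}\to\X$ which restricts to modifications $\mu_t:Y_t\to X_{p(t)}$;
\item an effective divisor $\mathcal{E}$ on $\mathcal{Y}$ which contains no fiber, with restrictions $E_t$;
\end{itemize}
such that for all $s\in B\cap S^\circ$ and $\J\in\mathcal{M}_s$ there is $t\in T$ with $p(t)=s$ and $\J\cdot\Oh_{Y_t}=\Oh_{Y_t}(-E_t)$.
\end{proposition}
\begin{proof}
Take $m$ from Proposition \ref{code}. Consider the reduced complex space whose points are tuples $(s,\Gamma_0,\Gamma_1,\dots,\Gamma_{\dim\mathcal{P}})$, where $s\in B'$ and $\Gamma_d$ is a compact effective $d$-cycle of $\mathcal{P}$, possibly zero, lying over $X_s$. It is an analytic subset of the product of $B'$ with Barlet's cycle spaces \cite{Ba}. By Bishop's theorem, the tuples with $s$ in a compact set and with bounded $\Omega$-volumes form a relatively compact subset, see \cite{Fu,Li}.

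Every connected component of this space is proper over $B'$. Indeed, the real homology classes of the $\Gamma_d$ in $\mathcal{P}$ are constant on it. In case (B) the volumes are therefore constant. In case (A) the family $\mathcal{P}\to B'$ is topologically trivial, so the volume of $\Gamma_d$ is the pairing of a fixed class with $[\Omega|_{\mathcal{P}_s}]^d$, which is continuous in $s$.

Sorting its components by dimension, each set $A(\J)$ with $\J\in\mathcal{M}_s$ and $s\in B\cap S^\circ$ gives such a tuple. By Proposition \ref{code} (b), these tuples lie in finitely many connected components. We have thus found a reduced space $\mathcal{C}$, proper over $B'$, and an analytic set $\mathcal{A}\subset\mathcal{C}\times\mathcal{P}$, proper over $\mathcal{C}$, such that each of these sets $A(\J)$ is the fiber of $\mathcal{A}$ at a point over $s$.

We now stratify $\mathcal{C}$. In doing so we shrink $B'$ finitely many times, always keeping $B\Subset B'$. In particular we may assume that $\dim\mathcal{C}<\infty$. Let $\ov{T}_1\to\mathcal{C}$ be a resolution, from which we discard the components lying over $S\setminus S^\circ$, and let $p:\ov{T}_1\to B'$ be the induced map. Apply Lemma \ref{base} to the pullback of $\mathcal{A}$, to obtain $\mathcal{I}$ and $T'\subset\ov{T}_1$. Let $\X'\subset\ov{T}_1\times\X$ be the closure of the manifold
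$$\{(t,x)\ |\ p(t)=\pi(x)\in S^\circ\}.$$
It has one irreducible component over each connected component of $\ov{T}_1$. If $\mathcal{I}$ vanishes identically on one of them, then by Proposition \ref{code} (a) no point $t\notin T'$ of the corresponding component has $A_t=A(\J)$ with $\J\in\mathcal{M}_{p(t)}$, and there we replace $\mathcal{I}$ by the unit ideal.

By Hironaka's theorem there is a projective modification $\mathcal{Y}\to\X'$ from a manifold, with $\mathcal{I}\cdot\Oh_{\mathcal{Y}}=\Oh_{\mathcal{Y}}(-\mathcal{E})$, which is an isomorphism where $\X'$ is smooth and $\mathcal{I}$ is trivial. We add to $T'$ the points over $S\setminus S^\circ$, the critical values of $\mathcal{Y}\to\ov{T}_1$, and the points over which $\mathcal{E}$ has a fiber of dimension at least $n$. It remains analytic and nowhere dense. For $t\notin T'$ the fiber $Y_t$ is smooth and connected, and $\mu_t:Y_t\to X_{p(t)}$ is a projective modification, so $Y_t$ is K\"ahler.

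Suppose that $t\notin T'$ and $A_t=A(\J)$ with $\J\in\mathcal{M}_{p(t)}$. Proposition \ref{code} (a) gives
$$\J\cdot\Oh_{Y_t}\subset\Oh_{Y_t}(-E_t)\subset\ov{\J\cdot\Oh_{Y_t}}.$$
So $\J\cdot\Oh_{Y_t}=\mathfrak{c}\cdot\Oh_{Y_t}(-E_t)$ for an ideal $\mathfrak{c}$ whose integral closure is trivial, and hence $\mathfrak{c}=\Oh_{Y_t}$.

A modification of $\ov{T}_1$ which is an isomorphism outside $T'$ turns $T'$ into a simple normal crossing divisor. This gives the required data for all the ideals which occur outside $T'$. For the remaining ones we repeat the construction with $T'$ in place of $\mathcal{C}$. The dimension drops at each step, so the process ends. We take the disjoint union of all the resulting data, restricted to $B$.
\end{proof}

\section{Volume along paths}\label{s4}
All paths below are smooth and defined on $[0,1]$. Proper analytic subsets have real codimension at least $2$. So by transversality any path is a $C^1$ limit of paths which avoid a given countable union of them, and the initial point can be kept if it lies outside this union. Parallel transport is continuous under such limits.

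\begin{lemma}\label{kah}
Let $\mathcal{Y}\to T$ be a smooth K\"ahler family with $n$-dimensional fibers, let $\gamma$ be a path in $T$, and let $\beta$ be a K\"ahler class on $Y_{\gamma(0)}$. Then $\vol(P_\gamma\beta)\geq\int\beta^n$.
\end{lemma}
\begin{proof}
The Gauss-Manin derivative of a parallel class has type $(2,0)+(0,2)$, so parallel transport preserves the top self-intersection. Choose paths $\gamma_j\to\gamma$ which avoid the exceptional set in the theorem of Demailly-P\u{a}un. By \cite{KS} there are K\"ahler classes $\beta_j\to\beta$ on $Y_{\gamma_j(0)}$. Then $P_{\gamma_j}\beta_j$ is K\"ahler, so its volume is $\int\beta_j^n$. We conclude by Boucksom's semicontinuity theorem.
\end{proof}

Both theorems follow from the next estimate, in which we return to the notation of section \ref{s2}.

\begin{proposition}\label{key}
For all $\ve>0$ and $R\geq 1$ there is a proper analytic subset $Z\subset B$ with the following property. Let $s\in(B\cap S^\circ)\setminus Z$, and let $\alpha$ be the class of an admissible form $\theta\leq R\omega_s$. Then for every path $\gamma$ in $B\cap S^\circ$ starting at $s$,
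\begin{equation}\label{est}
\vol(\alpha)\leq\vol\big(P_\gamma(\alpha+\ve[\omega_s])\big).
\end{equation}
\end{proposition}
\begin{proof}
Fix $k\geq C_0/\ve$ and apply Proposition \ref{model}. Let $Z$ be the union of the images of those connected components of $\ov{T}$ which do not map onto $B$. Since $p$ is proper, this is a locally finite union of proper analytic subsets.

Let $s,\theta,\gamma$ be as in the statement. We may assume that $\alpha$ is pseudoeffective, and we let $\vp$ be a $\theta$-psh function with minimal singularities. There is $t\in T$ over $s$ with $\J(k\vp)\cdot\Oh_{Y_t}=\Oh_{Y_t}(-E_t)$. By Proposition \ref{fuj}, the class
$$\beta=\mu_t^*(\alpha+\ve[\omega_s])-\frac{1}{k}[E_t]$$
is nef, and $\int\beta^n\geq\vol(\alpha)$.

We replace $\ov{T}$ by its component through $t$, which maps onto $B$ because $s\notin Z$. By the theorems of Sard and Remmert, there is a proper analytic subset $B_1\subset B$, containing $B\setminus S^\circ$, over whose complement $p$ is a submersion on $\ov{T}$ and on every intersection of components of $\ov{T}\setminus T$. By Ehresmann's theorem, $T$ is a smooth fiber bundle over $B\setminus B_1$. Choose points $t_j\to t$ in $T$ with $p(t_j)\notin B_1$, and paths $\gamma_j\to\gamma$ in $B\setminus B_1$ starting at $p(t_j)$. Lift $\gamma_j$ to a path $\tilde{\gamma}_j$ in $T$, from $t_j$ to some point $t_j'$.

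Let $\kappa$ be a K\"ahler class on $Y_t$, let $\delta>0$, and choose K\"ahler classes $\beta_j$ on $Y_{t_j}$ converging to $\beta+\delta\kappa$. Then
$$\alpha_j:=(\mu_{t_j})_*\Big(\beta_j+\frac{1}{k}[E_{t_j}]\Big)\longrightarrow\alpha+\ve[\omega_s]+\delta(\mu_t)_*\kappa.$$
The pushforward maps form a morphism of local systems on $T$ which preserves Hodge types, so they commute with parallel transport. The classes of the fibers of $\mathcal{E}$ are flat and of type $(1,1)$, hence parallel. Therefore
$$P_{\gamma_j}\alpha_j=(\mu_{t_j'})_*\Big(P_{\tilde{\gamma}_j}\beta_j+\frac{1}{k}[E_{t_j'}]\Big).$$
By \eqref{def}, the volume does not decrease when we add an effective divisor or push forward by a modification. So Lemma \ref{kah} gives $\vol(P_{\gamma_j}\alpha_j)\geq\int\beta_j^n$. Letting $j\to\infty$, and using semicontinuity in the family $\pi$, we get
$$\vol\big(P_\gamma(\alpha+\ve[\omega_s]+\delta(\mu_t)_*\kappa)\big)\geq\int(\beta+\delta\kappa)^n\geq\vol(\alpha).$$
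Letting $\delta\to 0$ proves \eqref{est}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
We are in case (A). Let $B$ be a ball as in section \ref{s2}, and for $s\in B$ and $\alpha\in H^{1,1}(X_s,\mathbb{R})$ define
$$V_B(\alpha)=\inf_\gamma\vol(P_\gamma\alpha),$$
where $\gamma$ runs over the paths in $B$ starting at $s$. This function is homogeneous of degree $n$, it is invariant under parallel transport in $B$, and $V_B\leq\vol$.

Harmonic representatives depend smoothly on $s$. So there is $R$ such that every class with $\|\alpha\|\leq 1$ over $B$ contains a form $\theta\leq R\omega_s$. Let $Z^{(l)}$ be the set given by Proposition \ref{key} for this $R$ and $\ve=1/l$. If $s\notin\bigcup_lZ^{(l)}$, we can let $l\to\infty$ in \eqref{est}, and we find that $V_B=\vol$ on $H^{1,1}(X_s,\mathbb{R})$.

Fix one such point $s_1$, and let $\gamma_s$ be the segment from $s$ to $s_1$. The maps $P_{\gamma_s}$ give a smooth trivialization of $\mathcal{H}$ near $\ov{B}$, and
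\begin{equation}\label{triv}
V_B(\alpha)=\vol(P_{\gamma_s}\alpha),\qquad\alpha\in H^{1,1}(X_s,\mathbb{R}),\ s\in B.
\end{equation}
The right hand side only involves the volume function of the fixed manifold $X_{s_1}$. By \cite{CT,To}, it follows that $V_B$ is Lipschitz on bounded subsets of $\mathcal{H}|_B$, and $C^{1,1}_{\rm loc}$ where it is positive. For $s\notin Z^{(l)}$ and $\|\alpha\|\leq 1$, \eqref{est} and \eqref{triv} now give
$$\vol(\alpha)\leq V_B\Big(\alpha+\frac{1}{l}[\omega_s]\Big)\leq V_B(\alpha)+\frac{C}{l}.$$
Taking $l\geq C/\ve$ and using homogeneity proves \eqref{main} for $V_B$.

On the overlap of two balls, the two functions $V_B$ are continuous and equal $\vol$ over a common dense set of points, so they agree. They glue to a function $V$ satisfying (a) and (c), and (b) follows by subdividing paths. The same density argument shows uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
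Let $F\subset S^\circ$ be one of the sets in \eqref{sets}. It is closed in $S^\circ$ by Boucksom's semicontinuity theorem. For the second set we use here that $\alpha_s$ is pseudoeffective if and only if
\begin{equation}\label{psef}
\vol(\alpha_s+\ve[\omega_s])\geq\ve^n\int_{X_s}\omega_s^n\quad\text{for all }\ve>0.
\end{equation}
It thus suffices to prove that the closure $\ov{F}\subset S$ is analytic. We argue by induction on $\dim S$, the case of a point being trivial. The question is local, so we work in a ball $B$ as in section \ref{s2}. If $F$ contains $B\cap S^\circ$ there is nothing to prove. Otherwise we fix $s_1\in(B\cap S^\circ)\setminus F$.

For each $s\in B\cap S^\circ$ choose a path $\gamma_s$ in $B\cap S^\circ$ from $s$ to $s_1$, so that the classes $\kappa_s=P_{\gamma_s}[\omega_s]$ stay bounded. In case (A) we take segments. In case (B) any choice works, since $[\omega_s]$ is flat. In both cases $P_{\gamma_s}\alpha_s=\alpha_{s_1}$, and there is $R$ such that all the classes $\alpha_s+\ve[\omega_s]$, with $s\in B\cap S^\circ$ and $0<\ve\leq 1$, contain admissible forms bounded above by $R\omega_s$. Proposition \ref{key} gives a proper analytic subset $Z\subset B$, depending on $\ve$, with
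$$\vol(\alpha_s)\leq\vol(\alpha_s+\ve[\omega_s])\leq\vol(\alpha_{s_1}+2\ve\kappa_s),\qquad s\in(B\cap S^\circ)\setminus Z.$$
Now take $\ve$ small. If $F$ is the first set in \eqref{sets}, the right hand side is less than $c$ for all $s$, because $\vol(\alpha_{s_1})<c$. If $F$ is the second set, the right hand side is zero, because the pseudoeffective cone of $X_{s_1}$ is closed, and so \eqref{psef} fails. Either way, $F\cap B\subset Z$.

After shrinking $B$, let $g:\tilde{Z}\to Z$ be a projective resolution, so that $\tilde{Z}$ is K\"ahler. Discard its components which lie over $S\setminus S^\circ$. In case (A), the pullback of $\pi$ to each remaining component is again of type (A). In case (B), we take the component of the fiber product which dominates it. This is an analytic subset of the K\"ahler manifold $\X\times\tilde{Z}$. After shrinking $B$ again, it has a K\"ahler resolution which is an isomorphism over $g^{-1}(S^\circ)$, and we get a family of type (B). The classes $\alpha_s$ pull back in both cases.

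By induction, $g^{-1}(F)$ is the intersection of $g^{-1}(S^\circ)$ with an analytic subset of $\tilde{Z}$. Its closure is a union of irreducible components of that subset, hence analytic. Since $g$ is proper, it maps this closure onto $\ov{F}\cap B$, which is therefore analytic by Remmert's theorem.
\end{proof}

\end{document}
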